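\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The largest families of upper triangular solutions to the\\
$N$-state constant quantum Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article treats the nonsingular upper triangular solutions of
$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ for a general number $N$ of
states. Complete lists are known for $N\le3$. We find all irreducible
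families with more than $(N-1)^4/16+CN^2$ free parameters, where $C$ is
an absolute constant. Only one member of the family has to be
triangular. There are four types, and the threshold is sharp up to the
value of $C$. It follows that for large $N$ the variety of nonsingular
upper triangular solutions has dimension exactly
$(\lfloor N^2/4\rfloor+1)^2$. We also show that every such solution
arises by solving a linear system whose coefficients depend on only
$O(N^{15/4})$ parameters.
\end{abstract}

\section{Introduction}
The subject of this paper is the constant quantum Yang-Baxter equation
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad
R=\sum R_{ij}^{kl}\,E_{ik}\ot E_{jl}\in\End(V\ot V),\quad V=\C^N .
\label{YBE}
\end{equation}
Hietarinta solved it completely for $N=2$ \cite{H2}. For $N=3$ he found
all nonsingular solutions that are upper triangular \cite{H3}, that is,
\[
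R_{ij}^{kl}=0\quad\text{if $j>l$, or if $j=l$ and $i>k$.}
\]
Later classifications have used other ansatze. Charge conserving
solutions are known for all $N$ \cite{MR}, and additively charge
conserving ones for $N=3$ \cite{HMR}. Triangular solutions with more
states have been studied through pointed Hopf algebras \cite{Ufer} and
as extensions of charge conserving solutions \cite{AMR}. The general
three-state problem is still open \cite{MR2}. As far as we know, the
largest families of upper triangular solutions have not been determined
for any $N>3$, nor has the asymptotic number of their parameters.

Charge conservation leaves $O(N^2)$ unknowns, whereas upper
triangularity leaves about $N^4/2$. We shall order the solutions of this
larger problem by their number of free parameters and determine the top
of the list for all large $N$.

Let $\cY_N$ be the variety of nonsingular solutions of (\ref{YBE}). A
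\emph{family} is an irreducible closed subvariety of $\cY_N$. We call it
\emph{admissible} if at least one of its members is upper triangular.
Thus every family of upper triangular solutions is admissible, and so is
every family through the unit matrix. The families
$\cR_a(\ep_1,\ep_2)$, with $1\le a<N$ and $\ep_1,\ep_2=\pm1$, are written
out in Sec.~\ref{list}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every admissible family of
dimension greater than
\begin{equation}
\tfrac1{16}(N-1)^4+CN^2\label{threshold}
\end{equation}
is contained in one of the families $\cR_a(\ep_1,\ep_2)$. Those
$\cR_a(\ep_1,\ep_2)$ whose dimension exceeds (\ref{threshold}) are
distinct irreducible components of $\cY_N$. Their number is
$4\sqrt{2N}+O(1)$.
\end{theorem}

\begin{corollary}\label{dim}
Let $N$ be sufficiently large and $n=\lfloor N^2/4\rfloor$. The variety
of nonsingular upper triangular solutions has dimension $(n+1)^2$. Its
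components of this dimension are given by (\ref{one}) below, with
$W=\langle e_1,\dots,e_a\rangle$ and $a=\lfloor N/2\rfloor$ or
$\lceil N/2\rceil$. The largest dimension of an admissible family is
$(n+1)^2+n$.
\end{corollary}

The second theorem applies to all triangular solutions, whatever the
size of their family. For a subspace $W\subset V$ put
\[
M_W=\Hom(V/W,W)=\{x\in\End V:\ xV\subset W,\ xW=0\}.
\]

\begin{theorem}\label{linear}
There is a constructible set, of dimension $O(N^{15/4})$, of pairs
$(W,R_0)$ with $W\subset V$ and $R_0\in\End(V\ot V)$, such that every
nonsingular upper triangular solution equals $R_0+X$ for one of these
pairs and some $X\in M_W\ot M_W$. For a fixed pair, equation (\ref{YBE})
is a linear system for $X$.
\end{theorem}

All constants implied by $O(\cdot)$ are absolute. We have not evaluated
them, and the results give no information for small $N$.

\section{Simple constructions}
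We first describe three ways of producing solutions. The first two are
taken from \cite{H3}.

\subsection{Commuting matrices}\label{comm}
If $\mathcal A$ is a commutative algebra of matrices, every element of
$\mathcal A\ot\mathcal A$ solves (\ref{YBE}). Since $M_W^2=0$ we can take
$\mathcal A=\C1+M_W$. For $\dim W=\lfloor N/2\rfloor$ its dimension is
$\lfloor N^2/4\rfloor+1$, which is the maximum by Schur's theorem
\cite{Schur}. Corollary \ref{dim} is therefore an analogue of Schur's
theorem for (\ref{YBE}).

\subsection{Diagonal dressing}\label{diagdress}
Take a unipotent upper triangular $(N-1)$-state solution from the largest
family just described. Let it act as $1$ on $e_i\ot e_N$ and
$e_N\ot e_i$ for $i<N$, and as $2$ on $e_N\ot e_N$. The result is an
upper triangular $N$-state solution with eigenvalues $1$ and $2$. For
$N\ge3$ it has
\[
(\lfloor (N-1)^2/4\rfloor+1)^2-1\ge(N-1)^4/16
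\]
parameters. The eigenvalues of a matrix in Sec.~\ref{list} agree up to
sign, so these solutions are not on that list. Hence (\ref{threshold})
is sharp up to the value of $C$.

\subsection{Nilpotent dressing}\label{nil}
Substitute $R+X$ into (\ref{YBE}), where $R$ is any matrix and
$X\in M_W\ot M_W$. On each side, any two of the three factors share a
space on which the third does not act. Since $M_W^2=0$, all terms
containing $X$ twice vanish, and the equation is linear in $X$. If $R$
is itself a solution, it reads
\begin{multline}
X_{12}R_{13}R_{23}+R_{12}X_{13}R_{23}+R_{12}R_{13}X_{23}\\
=R_{23}R_{13}X_{12}+R_{23}X_{13}R_{12}+X_{23}R_{13}R_{12}.
\label{lin}
\end{multline}

One special case will be needed. By the \emph{blocks} of $R$ we mean the
$N\times N$ matrices
\[
A(\lambda,v)=(1\ot\lambda)R(1\ot v),\qquad
B(\lambda,v)=(\lambda\ot1)R(v\ot1),\qquad \lambda\in V^*,\ v\in V .
\]
Suppose that every block acts by a scalar on a subspace $S$ and by a
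scalar on a quotient $V/I$. Then there are matrices $g_1,g_2,h_1,h_2$
such that, for $w\in S$ and $u,v\in V$,
\begin{equation}
\begin{aligned}
R(u\ot w)&=g_1u\ot w,& R(u\ot v)&\equiv g_2u\ot v\pmod{V\ot I},\\
R(w\ot u)&=w\ot h_1u,& R(v\ot u)&\equiv v\ot h_2u\pmod{I\ot V}.
\end{aligned}\label{gh}
\end{equation}
For $X\in\Hom(V/(I+S),I\cap S)^{\ot2}$ equation (\ref{lin}) becomes
\begin{equation}
X_{12}(h_2^2-h_1^2)_3+X_{13}(h_1g_2-g_1h_2)_2+(g_1^2-g_2^2)_1X_{23}=0.
\label{lin2}
\end{equation}
It holds for all such $X$ if
\begin{equation}
h_1^2=h_2^2,\qquad h_1g_2=g_1h_2,\qquad g_1^2=g_2^2.\label{three}
\end{equation}
If (\ref{three}) fails, the solutions of (\ref{lin2}) form a space of
dimension at most $2N^2$. To see this, call the three brackets
$c,c',c''$ and suppose, say, that $c\ne0$. Reducing the first copy of
$\End V$ modulo $c''$ and the second modulo $c'$ gives
$X\in c''\ot\End V+\End V\ot c'$.

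\section{Symmetries}\label{sym}
Equations (\ref{YBE}) and (\ref{lin}) are preserved by a change of basis
in $V$ and by the two reflections
\begin{equation}
R\to R^t,\qquad R\to PRP,\label{refl}
\end{equation}
where $P$ exchanges the tensor factors. The second reflection exchanges
the blocks $A$ and $B$. The reflections do not preserve upper
triangularity, so we replace it by a weaker property that they do
preserve.

Let $Q$ be an $N^2\times N^2$ matrix over a field $F\supset\C$. We say
that $Q$ \emph{has a diagonal limit} if there are a field $F'\supset F$,
a discrete valuation ring $\cO\supset\C$ with fraction field $F'$, and
diagonal matrices $\tau,\sigma\in GL_N(F')$, such that
$(\tau\ot\sigma)Q(\tau\ot\sigma)^{-1}$ has entries in $\cO$ and reduces
to a nonsingular diagonal matrix over the residue field. This property
is preserved by (\ref{refl}), and also by transposition in just one
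factor.

Let $Z$ be an admissible family of positive dimension and $F=\C(Z)$ its
function field. The \emph{generic member} of $Z$ is the solution $R$
over $F$ whose entries are the coordinate functions on $Z$.

\begin{lemma}\label{limit}
The generic member of $Z$ has a diagonal limit.
\end{lemma}

\begin{proof}
Let $Z'$ be the closure of the set of all conjugates of members of $Z$
by matrices $\tau\ot\sigma$, with $\tau,\sigma$ diagonal. It is
irreducible. Conjugation with $\tau=\diag(t^{-i})$ and
$\sigma=\diag(t^{-Nj})$ multiplies $R_{ij}^{kl}$ by
$t^{(k-i)+N(l-j)}$. Applying this to an upper triangular member and
letting $t\to0$, we find a nonsingular diagonal matrix in $Z'$.

Now adjoin the entries of $\tau$ and $\sigma$ to $F$ as indeterminates.
The resulting field $F'$ is a finitely generated extension of $\C(Z')$.
A Noetherian local domain that is not a field is dominated by a discrete
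valuation ring of any finitely generated extension of its fraction field
\cite{Stacks}. Apply this to the local ring of $Z'$ at the diagonal
matrix.
\end{proof}

\section{How the equations are solved}\label{solve}
The plan is to fix a small part of $R$, after which (\ref{YBE}) imposes
linear conditions on the rest. This idea goes back to the counting of
$p$-groups by Sims \cite{Sims} and of algebras by Neretin \cite{Ner}.

Throughout this section $Z$ is an admissible family of positive
dimension, $R$ is its generic member, and all vector spaces, including
$V$, are taken over $F$. Put
\[
T=\{\partial R:\ \partial\text{ is a derivation of $F$ over }\C\}.
\]
The entries of $R$ generate $F$, so $\dim T=\dim Z$. Every $Y\in T$
solves (\ref{lin}). To \emph{freeze} $k$ elements of $F$ means to keep
only the derivations that vanish on them. This lowers the dimension by
at most $k$. A subspace is frozen by freezing the coordinates of a
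basis. If $R$ satisfies a linear equation with frozen coefficients, then
$\partial R$ satisfies the corresponding homogeneous equation.

\subsection{The basic step}
Let $\Phi\times V\to U$, $(\varphi,v)\mapsto\varphi v$, be a bilinear map
of finite-dimensional spaces. For subspaces $\Psi\subset\Phi$ and
$K\subset V$ we write $\Psi K$ for the span of the values. Similarly
$(\Phi\ot1)Q(K\ot V)\subset U\ot V$ is the span of the vectors
$(\varphi\ot1)Q(v\ot u)$ with $\varphi\in\Phi$, $v\in K$, $u\in V$. We
call the bilinear map \emph{$\theta$-robust} if
\[
\dim(U/\Psi V)\le\theta\dim(\Phi/\Psi)\quad\text{for every subspace }
\Psi\subset\Phi .
\]
The next two lemmas hold over any field containing $\C$, with
$d=\dim U\ge1$. They are proved in the Appendix.

\begin{lemma}\label{robust}
If the map is $\theta$-robust, then $\Phi K=U$ for some $K$ with
$\dim K\le\min\{d,\,(\theta+1)\log d+1\}$.
\end{lemma}

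\begin{lemma}\label{twist}
Suppose that $\Phi K_0=U$ with $\dim K_0=m$, and that $Q$ has a diagonal
limit. Then $(\Phi\ot1)Q(K\ot V)=U\ot V$ for some $K$ with
$\dim K\le\min\{d,\,(m+1)\log d+1\}$.
\end{lemma}

The Yang-Baxter equation enters through the following consequence of
its $RTT$ form \cite{FRT}.

\begin{lemma}\label{step}
Let $\Lambda\subset V^*$ and $K,H\subset V$ be subspaces. Let $Y\in T$
satisfy $Y(V\ot K)=0$ and $(1\ot\Lambda)Y=0$.
\begin{enumerate}
\item[(a)] If $Y(H\ot V)=0$, then $Y$ kills $(\Phi\ot1)Q(K\ot V)$. Here
$Q=PRP$, and $\Phi=\Lambda\ot H$ acts on $V$ by
$(\lambda\ot w)v=A(\lambda,v)w$.
\item[(b)] If $Y(V\ot H)=0$, then $YP$ kills
$(\Phi\ot1)Q(\Lambda\ot V)$. Here $Q$ is $PRP$ transposed in the first
factor, and $\Phi=K\ot H$ acts on $V^*$ by
$(v\ot w)\lambda=A(\lambda,v)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=Y$ in (\ref{lin}) and contract the third space with
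$\lambda\in\Lambda$ and $v\in K$. The four terms containing $Y_{13}$ or
$Y_{23}$ vanish. What remains is $YD=D'Y$, where
\[
D=\sum_kA(\lambda,e_k)\ot A(e^k,v),\qquad D'=PDP,
\]
and $(e^k)$ is the dual basis. So $D$ preserves $\ker Y$. In case (a) we
have $D(w\ot u)=(\varphi\ot1)Q(v\ot u)$ with $\varphi=\lambda\ot w$. In
case (b) we have $PD(u\ot w)=(\varphi\ot1)Q(\lambda\ot u)$ with
$\varphi=v\ot w$.
\end{proof}

By Sec.~\ref{sym}, Lemma \ref{twist} applies to both matrices $Q$, and it
still does after the reflections (\ref{refl}).

\subsection{Reduction to a linear problem}

\begin{proposition}\label{tangent}
There is a subspace $W\subset V$ such that $T'=T\cap(M_W\ot M_W)$ has
codimension $O(N^{15/4})$ in $T$.
\end{proposition}

\begin{proof}
A map $V\ot V\to V\ot V$ has two inputs and two outputs. For
$r,s\in\{1,2\}$ we shall find a subspace $W_{rs}\subset V$ and impose
$O(N^{15/4})$ linear conditions on $Y\in T$, so that the $r$th output of
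$Y$ lies in $W_{rs}$ and $Y$ kills $W_{rs}$ in the $s$th input. The
proposition then holds with
\[
W=(W_{11}\cap W_{12})+(W_{21}\cap W_{22}).
\]
We treat $r=s=1$ by Lemma \ref{step}(a). The case $r=1$, $s=2$ is the
same with part (b), the roles of $\lambda$ and $v$ being exchanged. The
other two cases follow by $R\to PRP$.

Let $m=\lceil\sqrt N\rceil$ and $\theta=N^{1/4}$. Start with $E=0$ and
repeat the following steps. At every stage the remaining $Y$ kill
$E\ot V$.
\begin{enumerate}
\item Look for $\Lambda,H$ of dimension at most $m$ and a subspace
$\Phi\subset\Lambda\ot H$ such that $U=(\Phi V+E)/E$ has dimension at
least $N^{3/4}$ and $\Phi\times V\to U$ is $\theta$-robust. If there are
none, stop.
\item By Lemmas \ref{robust} and \ref{twist}, choose $K$ of dimension
$O(\theta\log^2N)=O(\sqrt N)$ such that $(\Phi\ot1)Q(K\ot V)$ maps onto
$U\ot V$.
\item Impose $Y(H\ot V)=Y(V\ot K)=0$ and $(1\ot\Lambda)Y=0$. These are
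$O(N^{7/2})$ conditions. By Lemma \ref{step}(a), $Y$ now kills
$(\Phi V+E)\ot V$. Replace $E$ by $\Phi V+E$.
\end{enumerate}
There are at most $N^{1/4}$ rounds, so $O(N^{15/4})$ conditions have
been imposed. We take the final $E$ as $W_{11}$. It remains to force the
first output into $E$.

Split the standard basis and its dual into at most $m$ groups of at most
$m$ elements. Their spans give at most $m^2$ pairs $(\Lambda,H)$. For
each pair choose $\Phi\subset\Lambda\ot H$ minimizing
\[
\dim\big((\Phi V+E)/E\big)+\theta\codim\Phi .
\]
Comparison with the whole of $\Lambda\ot H$ gives
$\codim\Phi\le N^{3/4}$. Comparison with the subspaces of $\Phi$ shows
that $\Phi\times V\to E'/E$ is $\theta$-robust, where $E'=\Phi V+E$.
Since the procedure has stopped, $\dim(E'/E)<N^{3/4}$.

Freeze $\Phi$ and $E'$, at a cost of $O(N^2)$. The bilinear map
$(\Lambda\ot H)\times V\to V/E$ formed with the blocks of $Y$ in place of
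those of $R$ then sends $\Phi\times V$ into $E'/E$. The space of such
maps has dimension at most
\[
N^{3/4}\cdot N^2+m^2N\cdot N^{3/4}=O(N^{11/4}).
\]
So $O(N^{15/4})$ conditions make this map vanish for all the pairs at
once. The image of $Y$ then lies in $E\ot V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Take $W$ from Proposition \ref{tangent} and choose a complement of $W$.
This defines a projection of $\End(V\ot V)$ onto $M_W\ot M_W$. Let $X$
be the projection of $R$, and put $R_0=R-X$. A derivation that freezes
$W$ and its complement and has $\partial R\in T'$ kills $R_0$. These
derivations have codimension $O(N^{15/4})$. In characteristic zero every
derivation of a subfield extends to $F$, so the coordinates of $W$ and
$R_0$ generate a field of transcendence degree $O(N^{15/4})$.

This proves the assertion on a dense open subset of any admissible
family (for a single point take $W=0$). All irreducible closed
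subvarieties of the variety of nonsingular upper triangular solutions
are admissible. By Noetherian induction finitely many such open subsets
cover that variety. Linearity in $X$ was shown in Sec.~\ref{nil}.
\end{proof}

\subsection{Families of nearly maximal dimension}
Since $\dim M_W\le N^2/4$, we already have
$\dim Z\le N^4/16+O(N^{15/4})$. Near this bound much more can be said.

\begin{proposition}\label{large}
Let $\delta>0$ be sufficiently small, $N\ge\delta^{-4}$, and
$\dim Z\ge(\frac1{16}-\delta)N^4$. Then there are subspaces $I,S$ such
that every block of $R$ acts by scalars on $S$ and on $V/I$, and
(\ref{three}) holds. Both have dimension $N/2+O(\sqrt\delta N)$. The
number $j=\dim(I+S)-\dim(I\cap S)$ is $O(\sqrt\delta N)$, and
\begin{equation}
\dim Z\le\tfrac1{16}(N-j)^4+O\big((j^2+1)N^2\big).\label{jbound}
\end{equation}
\end{proposition}

\begin{proof}
Take $W$ and $T'$ from Proposition \ref{tangent}, and put $a=\dim W$,
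$b=N-a$. We have $a^2b^2\ge\dim T'\ge(\frac1{16}-O(\delta))N^4$. Hence
$a,b=N/2+O(\sqrt\delta N)$, and $T'$ has codimension $O(\delta N^4)$ in
$M_W\ot M_W$. Let $\cL$ be the span of all the blocks of $R$.

\medskip\noindent
\emph{Step 1. Every subspace $H\supset W$ is nearly invariant:}
\begin{equation}
\dim\big((H+\cL H)/H\big)=O(\delta N).\label{excess}
\end{equation}
By (\ref{refl}) it is enough to consider the blocks $A$. Suppose that
the vectors $A(\lambda,v)w$ with $w\in H$ span at least $\ell$
dimensions modulo $H$, where $1\le\ell\le N/10$. This remains true if
$\lambda$ is restricted to a suitable $\Lambda$ of dimension at most
$\ell$. Put $\Phi=\Lambda\ot H$, and choose an $\ell$-dimensional
quotient $U$ of $V/H$ onto which $\Phi V$ maps. Lemma \ref{twist} gives
$K$ of dimension at most $\ell$ such that $(\Phi\ot1)Q(K\ot V)$ maps
onto $U\ot V$. Consider the subspace
\[
\mathcal H=\Hom\big(V/H\ot V/(W+K),\ W\ot(W\cap\Lambda^\perp)\big)
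\subset M_W\ot M_W .
\]
By Lemma \ref{step}(a), all elements of $T'\cap\mathcal H$ kill a fixed
subspace of $V/H\ot V/(W+K)$ of dimension at least $\ell(b-\ell)$. The
codimension of $T'\cap\mathcal H$ in $\mathcal H$ is thus at least
\[
\ell(b-\ell)\,a(a-\ell)\ge\ell N^3/27 .
\]
It is also $O(\delta N^4)$, so $\ell=O(\delta N)$. For small $\delta$
this excludes $\ell=\lfloor N/10\rfloor$, and (\ref{excess}) follows.

\medskip\noindent
\emph{Step 2. The subspaces $I$ and $S$.}
Start with $H=W$. If there are $v\notin H+\cL H$ and $x\in\cL$ with
$xv\notin H+\cL H+Fv$, add $v$ to $H$. This raises the left side of
(\ref{excess}) by at least one, so it can be done only $O(\delta N)$
times. At the end $W_2=H+\cL H$ contains $W$ with codimension
$O(\delta N)$, and $xv\in W_2+Fv$ for all $x\in\cL$ and $v\notin W_2$.
For $w\in W_2$ we get $xw=x(v+w)-xv\in W_2+Fv$ for every $v\notin W_2$,
and so $xw\in W_2$. Thus $x$ acts on $V/W_2$. Every nonzero vector there
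is an eigenvector, so $x$ acts by a scalar $\chi(x)$.

The same argument for $R^t$ and $W^\perp$ gives a subspace
$W_1\subset W$ of codimension $O(\delta N)$ on which each $x\in\cL$ acts
by a scalar $\chi'(x)$. Put
\[
I=\sum_{x\in\cL}(x-\chi(x))V\subset W_2,\qquad
S=\bigcap_{x\in\cL}\ker(x-\chi'(x))\supset W_1 .
\]
Transposition of $R$ replaces $(I,S)$ by $(S^\perp,I^\perp)$.

Freeze $I$, $S$ and the values of $\chi,\chi'$ on the $2N^2$ blocks
$A(e^k,e_l)$, $B(e^k,e_l)$. This leaves a subspace $T_0\subset T$ of
codimension $O(N^2)$, and
\[
T_0\subset G\ot G,\qquad G=\Hom(V/S,I).
\]
Therefore $\dim I\cdot\dim(V/S)\ge(\frac14-O(\delta))N^2$. Each factor is
at most $N/2+O(\sqrt\delta N)$, so both equal $N/2+O(\sqrt\delta N)$.
Now all the inclusions in $I\subset W_2\supset W_1\subset S$ have
codimension $O(\sqrt\delta N)$. Hence $j=O(\sqrt\delta N)$.

\medskip\noindent
\emph{Step 3. Choice of $O(j)$ test vectors.}
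Write $I=I_A+I_B$, where the two terms come from the blocks $A$ and $B$.
The space $U=(I_A+S)/S$ has dimension at most $j$. Modify the bilinear
map of Lemma \ref{step}(a) by replacing $A(\lambda,v)$ with
$A(\lambda,v)-\chi(A(\lambda,v))$. The lemma stays true, because the
vectors $(\varphi\ot1)Q(v\ot u)$ change only by elements of $H\ot V$.
Modulo $S$ the modified map has values in $U$, and these span $U$ for
suitable $\Lambda,H$ of dimension at most $j$. By Lemma \ref{twist} there
is $K$ of dimension at most $j$ with
\[
(\Phi\ot1)Q(K\ot V)=U\ot V .
\]
The left side lies in $U\ot V$ for every choice of $\Lambda,H,K$. So the
equality is a nonempty open condition on $3j$ vectors and covectors
spanning these spaces. When it holds, any $Y\in T_0$ satisfying the
hypotheses of Lemma \ref{step}(a) kills $I_A\ot V$.

This argument has eight versions. We can use part (a) or (b) of the
lemma, the blocks $A$ or $B$, and the matrix $R$ or $R^t$. Choose the
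vectors and covectors for all eight in general position. Let $K^+$ be
the span of the vectors and $\Lambda^+$ that of the covectors, with
dimensions $s_1$ and $s_2$. Since $s_1+s_2\le24j$, we may assume that
$K^+\cap(I+S)=0$ and that $\Lambda^+$ restricts injectively to $I\cap S$.
Put
\[
G'=\Hom\big(V/(S+K^+),\,I\cap(\Lambda^+)^\perp\big),\quad
G''=\Hom\big(V/(I+S+K^+),\,I\cap S\cap(\Lambda^+)^\perp\big).
\]
If $Y\in T_0\cap(G'\ot G')$, all eight versions apply. The four for $R$
show that $Y$ kills $I$ in both inputs. The four for $R^t$ show that
both outputs lie in $S$. Thus
\begin{equation}
T_0\cap(G'\ot G')\subset G''\ot G''.\label{incl}
\end{equation}

\medskip\noindent
\emph{Step 4. The count.}
Let $p=\dim(I\cap S)$ and $q=\dim V/(I+S)$, so that $p+q=N-j$. Then
$\dim I=p+j_1$ and $\dim V/S=q+j_1$ with $0\le j_1\le j$. Put
\[
f(x,y)=x^2y^2-(x-s_2)^2(y-s_1)^2 .
\]
The codimension of $G'\ot G'$ in $G\ot G$ is $f(p+j_1,q+j_1)$, and
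$\dim(G''\ot G'')=p^2q^2-f(p,q)$. The partial derivatives of $f$ are
$O(jN^2)$ on $[0,N]^2$. So (\ref{incl}) gives
\[
\dim T_0\le p^2q^2+f(p+j_1,q+j_1)-f(p,q)\le\tfrac1{16}(N-j)^4+O(j^2N^2),
\]
which proves (\ref{jbound}).

Finally, the left side of (\ref{incl}) consists of solutions of
(\ref{lin2}). Its dimension is at least $\dim T_0-O(jN^3)$, which exceeds
$2N^2$. By Sec.~\ref{nil}, (\ref{three}) holds.
\end{proof}

\section{The largest families}\label{list}
We return to $V=\C^N$. As in \cite{H3}, the solutions are arranged by
their number of different eigenvalues. Below $V=W\oplus W'$ is an
arbitrary decomposition with $\dim W=a$ and $\dim W'=b=N-a$. The
matrices are written in block form with respect to $W\ot W$, $W'\ot W$,
$W\ot W'$, $W'\ot W'$, and a dot stands for zero. The number
$\kappa\ne0$ and the linear maps
\[
x,y:W'\to W,\qquad X:W'\ot W'\to W\ot W
\]
are free.

\subsection{2 different eigenvalues}
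For $(\ep_1,\ep_2)\ne(1,1)$ the family $\cR_a(\ep_1,\ep_2)$ consists of
the matrices
\begin{equation}
R=\kappa\left(\begin{array}{cc|cc}
1&.&.&X\\ .&\ep_1&.&.\\ \hline .&.&\ep_1&.\\ .&.&.&\ep_2
\end{array}\right).\label{two}
\end{equation}
They are solutions by Sec.~\ref{nil}, because the diagonal part is a
solution satisfying (\ref{three}) with $I=S=W$. For $N=3$ and $a=1$ this
is the solution $R_{2.8}$ of \cite{H3}.

\subsection{One eigenvalue}
The family $\cR_a(1,1)$ consists of the matrices
\begin{equation}
R=\kappa\left(\begin{array}{cc|cc}
1&x\ot1&1\ot y&X\\ .&1&.&1\ot y\\ \hline .&.&1&x\ot1\\ .&.&.&1
\end{array}\right).\label{one}
\end{equation}
These are the nonsingular elements of $(\C1+M_W)^{\ot2}$, and they are
solutions by Sec.~\ref{comm}.

For a general member of any of the four families, the nilpotent elements
in the span of the blocks form the space $M_W$. So such a member
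determines $W$, and then $\kappa$ and the signs. In (\ref{two}) it also
determines $W'$, as an eigenspace of $g_1$ or $g_2$. Consequently
\begin{equation}
\dim\cR_a(1,1)=(ab+1)^2+ab,\qquad
\dim\cR_a(\ep_1,\ep_2)=(ab+1)^2\ \text{ otherwise.}\label{dims}
\end{equation}
All these families are admissible, as one sees by taking
$W=\langle e_1,\dots,e_a\rangle$ and
$W'=\langle e_{a+1},\dots,e_N\rangle$.

\subsection{Completeness of the list}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_1$ be the constant implied in (\ref{jbound}). Fix $\delta$ so
small that Proposition \ref{large} applies and
$(N-j)^4/16+C_1(j^2+1)N^2$ is decreasing in $j$ over the range
$j=O(\sqrt\delta N)$ allowed there. Choose $C\ge2C_1$ so large that
(\ref{threshold}) exceeds $N^4$ for $N<\delta^{-4}$. An admissible family
$Z$ of dimension greater than (\ref{threshold}) then satisfies the
hypotheses of Proposition \ref{large}, and (\ref{jbound}) forces $j=0$.

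Write $W=I=S$ and $a=\dim W$. Every block of the generic member $R$ acts
by scalars on $V_1=W$ and on $V_2=V/W$. Hence $R$ acts on $V_r\ot V_s$ by
a nonzero scalar $c_{rs}$. The matrix $g_s$ acts on $V_r$ by $c_{rs}$,
and so does $h_r$ on $V_s$. Now (\ref{three}) gives
$c_{11}^2=c_{21}^2$, $c_{12}^2=c_{22}^2$ and
$c_{11}c_{12}=c_{11}c_{21}$. With $\kappa=c_{11}$ this means
\begin{equation}
c_{12}=c_{21}=\ep_1\kappa,\qquad c_{22}=\ep_2\kappa\label{signs}
\end{equation}
for some signs $\ep_1,\ep_2$.

Consider all complex pairs $(R,W)$, with $R\in\cY_N$ and $\dim W=a$, such
that the blocks act by scalars on $W$ and $V/W$ and (\ref{three}),
(\ref{signs}) hold. These conditions are closed and the Grassmannian is
complete. So the matrices $R$ that occur form a closed subset of
$\cY_N$. It contains $Z$ and $\cR_a(\ep_1,\ep_2)$, and we show that it
equals the latter. Take such a pair and scale it so that $\kappa=1$.

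If $\ep_1=\ep_2=1$, the matrices $g_1,g_2,h_1,h_2$ lie in $1+M_W$, where
squaring is injective. Thus $g_1=g_2$ and $h_1=h_2$. By (\ref{gh}) each
block then acts by the same scalar on $W$ as on $V/W$. Hence
$R\in(\C1+M_W)^{\ot2}$, which is (\ref{one}).

Otherwise let $g=g_1$ if $\ep_1=-1$, and $g=g_2$ if $\ep_1=1$. Then $g$
acts as $1$ on $W$ and as $-1$ on $V/W$. Let $W'$ be its eigenspace for
$-1$, and let $\pi,\pi'$ be the projections of $V=W\oplus W'$. Restricting
the third space in (\ref{YBE}) to $W$, or passing to $V/W$, shows that
$R$ commutes with $g\ot g$. We have $R\in(\C\pi+\C\pi'+M_W)^{\ot2}$.
Conjugation by $g$ fixes $\pi$ and $\pi'$ and is $-1$ on $M_W$. So the
terms of $R$ with exactly one factor in $M_W$ vanish, and $R$ has the
form (\ref{two}). This proves the first assertion.

Suppose next that $\dim\cR_a(\ep_1,\ep_2)$ exceeds (\ref{threshold}). A
component of $\cY_N$ containing this family is admissible, and so lies
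in one of the listed families. Let a general member of
$\cR_a(\ep_1,\ep_2)$, with subspace $W$, belong to that family with
subspace $\tilde W$. The nilpotent elements in the span of its blocks
give $M_W\subset M_{\tilde W}$. Hence $\tilde W=W$, and the signs agree
as well. So the families in question are distinct components.

Finally, put $k=a-N/2$. By (\ref{dims}) the dimensions are
$(N^2/4-k^2)^2+O(N^2)$. They exceed (\ref{threshold}) precisely for
$k^2<N/2+O(1)$, that is, for $\sqrt{2N}+O(1)$ values of $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
For large $N$ the number $(n+1)^2$ exceeds (\ref{threshold}). The
statement on admissible families therefore follows from Theorem
\ref{main} and (\ref{dims}). For the rest we need only count the upper
triangular members of the listed families.

Let $\mathfrak b$ be the algebra of upper triangular $N\times N$
matrices. An upper triangular $R$ lies in $\End V\ot\mathfrak b$. Let $W$
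run through the Schubert cell of $\langle e_i:i\in J\rangle$. Its
dimension $\ell$ is the number of pairs $i>k$ with $i\in J$,
$k\notin J$, and on this cell $\dim(M_W\cap\mathfrak b)=ab-\ell$. The
upper triangular matrices (\ref{one}) over the cell have at most
\[
\ell+(ab+1)(ab+1-\ell)=(ab+1)^2-\ell ab
\]
parameters. Those of the form (\ref{two}) have at most
$\ell+ab+1+ab(ab-\ell)<(ab+1)^2$, counting $W$, $W'$, $\kappa$ and $X$ in
turn. So $(n+1)^2$ can be reached only by (\ref{one}) with $\ell=0$ and
$ab=n$. In that case all the matrices (\ref{one}) are upper triangular.
\end{proof}

\section{Discussion}
We have found all admissible families with more than $(N-1)^4/16+CN^2$
parameters, and with them the exact dimension of the upper triangular
problem for large $N$. We close with some observations.

(i) Above the threshold only two constructions of \cite{H3} survive:
commuting matrices and the block version of $R_{2.8}$. Quantum group
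solutions such as $R_{9.1}$ have no counterpart in this range.

(ii) Corollary \ref{dim} does need $N$ to be large. For $N=3$, diagonal
solutions written in a general upper triangular basis have $9+3=12$
parameters, whereas $(n+1)^2=9$.

(iii) Below the threshold the lists for few states reappear. Any
$j$-state solution can replace the number $2$ in Sec.~\ref{diagdress},
and this gives a family with about $(N-j)^4/16$ parameters. We do not
list the families in this range. Proposition \ref{large} gives their
general shape when the dimension is close to $N^4/16$, and Theorem
\ref{linear} applies to all the triangular ones.

Several questions remain. From which $N$ on does Corollary \ref{dim}
hold? What is the best exponent in Theorem \ref{linear}? Can a component
of $\cY_N$ with no triangular member have more than $(n+1)^2+n$
parameters?

\appendix
\section*{Appendix}
Here we prove the two lemmas on bilinear maps. The first proof uses the
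maximal rank argument of Flanders \cite{Fl}. The second adapts Langton's
method of improving a lattice \cite{La}.

\section{Proof of Lemma \ref{robust}}
We build $K$ one vector at a time. Suppose that
$d'=\dim(U/\Phi K)>0$. Choose $v$ so that the map $\Phi\to U/\Phi K$,
$\varphi\mapsto\varphi v$, has the largest possible rank $t$. Its kernel
$\Psi$ has codimension $t$.

We claim that $\Psi V\subset\Phi K+\Phi v$. Otherwise take $\psi\in\Psi$
and $v'$ with $\psi v'\notin\Phi K+\Phi v$, and take
$\varphi_1,\dots,\varphi_t$ with the $\varphi_iv$ independent modulo
$\Phi K$. The vectors $\varphi_i(v+sv')$ and $\psi v'$ are independent
modulo $\Phi K$ for $s=0$, hence also for some $s\ne0$. Since
$\psi(v+sv')\equiv s\,\psi v'$, the vector $v+sv'$ gives rank at least
$t+1$, a contradiction.

Robustness now gives $d'-t\le\dim(U/\Psi V)\le\theta t$. Adding $v$ to
$K$ therefore lowers $d'$ by the positive integer $t\ge d'/(\theta+1)$.
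After $k$ steps we have $d'\le d-k$ and $d'\le d\,e^{-k/(\theta+1)}$,
which gives both bounds. \qed

\section{Proof of Lemma \ref{twist}}
Let $r=\min\{d,\lfloor(m+1)\log d\rfloor+1\}$. The assertion says that
some maximal minor, a polynomial in the coordinates of $r$ vectors
spanning $K$, is not identically zero. We may therefore extend the field
to the field $F'$ in the definition of a diagonal limit. Replace $Q$ by
$(\tau\ot\sigma)Q(\tau\ot\sigma)^{-1}$, the bilinear map by
$(\varphi,v)\mapsto\varphi(\tau^{-1}v)$, and $K_0$ by $\tau K_0$. This
does not change the problem. Now $Q$ has entries in $\cO$, and its
reduction $\bar Q$ modulo the maximal ideal $\mathfrak m$ is diagonal and
nonsingular.

Let $V_\cO=\cO^N$, and choose a basis $v_1,\dots,v_m$ of $K_0$ inside
$V_\cO$. Fix a lattice $L_0\subset\Phi$. For every lattice $L\subset L_0$
the $\cO$-span $LV_\cO$ is a lattice in $U$. Put
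\[
\mu(L)=\operatorname{length}(L_0V_\cO/LV_\cO)
-m\operatorname{length}(L_0/L).
\]
The module $\sum_iL_0v_i/\sum_iLv_i$ is a quotient of $(L_0/L)^m$. Hence
\[
\mu(L)\le\operatorname{length}\Big(L_0V_\cO\Big/\sum_iL_0v_i\Big),
\]
and this is finite because $\Phi K_0=U$. Choose $L$ with $\mu(L)$ maximal.

Reduction gives a bilinear map $\bar\Phi\times\bar V\to\bar U$ over the
residue field, where $\bar\Phi=L/\mathfrak mL$,
$\bar V=V_\cO/\mathfrak mV_\cO$ and
$\bar U=LV_\cO/\mathfrak mLV_\cO$. Here $\dim\bar U=d$. If $L'\subset L$
is the preimage of a subspace $\bar\Psi\subset\bar\Phi$, then
\[
0\ge\mu(L')-\mu(L)=\dim(\bar U/\bar\Psi\bar V)-m\dim(\bar\Phi/\bar\Psi).
\]
So the reduced map is $m$-robust. By Lemma \ref{robust}, the $r$-tuples
in $\bar V$ whose span $\bar K$ satisfies $\bar\Phi\bar K=\bar U$ form a
nonempty open set.

We have $\bar Q(v\ot e_l)=D_lv\ot e_l$ with nonsingular diagonal matrices
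$D_1,\dots,D_N$. The residue field is infinite, so we can choose an
$r$-tuple whose images under all the $D_l$ lie in that open set. Then
$(\bar\Phi\ot1)\bar Q(\bar K\ot\bar V)=\bar U\ot\bar V$. Lift the tuple
to $V_\cO$ and let $K$ be its span. By Nakayama's lemma,
$(\Phi\ot1)Q(K\ot V)=U\ot V$. \qed

\end{document}
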